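\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\cf}{cf}

\newcommand{\N}{\mathbb N}
\newcommand{\Nstar}{\N^*}
\newcommand{\tie}[1]{\mathbin{\bowtie_{#1}}}
\newcommand{\rest}{{\restriction}}

\title{Tie-sets in $\Nstar$ without Souslin trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tie-set, tie-point, Stone-\v Cech remainder, involution}
\subjclass[2020]{03E35, 54D40}

\begin{document}

\begin{abstract}
A tie-set of $\Nstar$ is the common boundary of two complementary
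regular closed sets. A theorem of Dow and Shelah prescribes, by
forcing, the $\mathfrak b\delta$-types of tie-sets below $\mathfrak c$,
and realizes each prescribed type by a tie-set which has a tie-point.
We give a simpler proof. It needs no Souslin trees, and one short
iteration also yields their stronger theorem, in which the tie-points
are symmetric. We also repair a step of the original argument that
fails when infinitely many types are prescribed.
\end{abstract}

\maketitle

\section{Introduction}

Let a space $X$ be the union of closed sets $A$ and $B$, and put
$K=A\cap B$. If $A\setminus K$ is dense in $A$ and $B\setminus K$ is
dense in $B$, then $K$ is a \emph{tie-set} of $X$ and we write
$X=A\tie{K}B$. When $K=\{z\}$, we call $z$ a \emph{tie-point}; it is
\emph{symmetric} if some involution of $X$ exchanges $A$ and $B$. Dow
and Shelah \cite{DS1} introduced these notions in order to study 2-to-1
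images of $\Nstar=\beta\N\setminus\N$, and returned to them in
\cite{DS2,DS3}.

For closed $A\subset\Nstar$, let $\mathcal I_A$ be the ideal of all
$a\subset\N$ with $a^*\subset A$. For a family $\mathcal J$ of subsets
of $\N$, let $\mathcal J^\perp$ consist of the sets that have finite
intersection with every member of $\mathcal J$.

\begin{definition}[\cite{DS1}]
For an ideal $\mathcal I$ on $\N$, let $\mathfrak b(\mathcal I)$ be the
least size of a subfamily with no $\subset^*$-upper bound in
$\mathcal I$. Let $\delta(\mathcal I)$ be the least size of a subfamily
$\mathcal J$ such that $\mathcal I\cap\mathcal J^\perp$ has no infinite
member. A tie-set $K$ has \emph{$\mathfrak b\delta$-type $(\mu,\nu)$}
if $\Nstar=A\tie{K}B$ with
$\mathfrak b(\mathcal I_A)=\delta(\mathcal I_A)=\mu$ and
$\mathfrak b(\mathcal I_B)=\delta(\mathcal I_B)=\nu$.
\end{definition}

Two observations translate between tie-sets and chains. We use the
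first to build tie-sets and the second to exclude them.

\begin{proposition}\label{build}
Let $\mu$ be regular and let $(a_i,x_i,b_i)$, $i<\mu$, be partitions of
$\N$ such that each $x_i$ is infinite and both $(a_i)$ and $(b_i)$ are
$\subset^*$-increasing. Suppose that whenever $Y\cap x_i$ is infinite
for all $i$, there is an $i$ for which $Y\cap a_i$ and $Y\cap b_i$ are
infinite. Then $K=\bigcap_i x_i^*$ is a tie-set of
$\mathfrak b\delta$-type $(\mu,\mu)$, with sides
$A=K\cup\bigcup_i a_i^*$ and $B=K\cup\bigcup_i b_i^*$.
\end{proposition}

\begin{proof}
The complement of $K$ is the disjoint union of the open sets
$\bigcup_i a_i^*$ and $\bigcup_i b_i^*$, and the hypothesis puts $K$ in
the closure of each. Thus $\Nstar=A\tie{K}B$. If $Y^*\subset A$, then
every $Y\cap b_i$ is finite, so some $Y\cap x_i$ is finite and
$Y\subset^*a_i$. Hence $(a_i)$ is cofinal in $\mathcal I_A$. Taking
$Y=x_i$ shows that some $a_j\setminus a_i$ is infinite. Since $\mu$ is
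regular, $\mathfrak b(\mathcal I_A)=\delta(\mathcal I_A)=\mu$. The same
applies to $B$.
\end{proof}

\begin{proposition}\label{chains}
Let $\Nstar=A\tie{K}B$ witness the $\mathfrak b\delta$-type
$(\mu,\nu)$. Then $\mu$ and $\nu$ are regular, no finite union of
members of $\mathcal I_A\cup\mathcal I_B$ is cofinite, and there are
$\subset^*$-increasing chains $(a_i)_{i<\mu}$ in $\mathcal I_A$ and
$(b_j)_{j<\nu}$ in $\mathcal I_B$ such that
\[
\mathcal I_B=\mathcal I_A^\perp=\{a_i:i<\mu\}^\perp,\qquad
\mathcal I_A=\mathcal I_B^\perp=\{b_j:j<\nu\}^\perp .
\]
In particular, no infinite set is almost disjoint from all the $a_i$
and all the $b_j$.
\end{proposition}

\begin{proof}
We have $Y\notin\mathcal I_B$ exactly when $Y^*$ meets $A\setminus K$.
As this set is open in $\Nstar$ and dense in $A$, that happens exactly
when $Y$ has an infinite subset in $\mathcal I_A$. So
$\mathcal I_B=\mathcal I_A^\perp$. The least size of an unbounded subset
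of a directed order is regular. Enumerate a family witnessing
$\delta(\mathcal I_A)=\mu$, and use $\mathfrak b(\mathcal I_A)=\mu$ to
choose $a_i\in\mathcal I_A$ above its $i$-th member and all earlier
choices. Treat $B$ likewise. Finally, if $a\cup b$ were cofinite with
$a\in\mathcal I_A$ and $b\in\mathcal I_B$, then $a$ would bound all of
$\mathcal I_A$.
\end{proof}

Beyond these, we use only textbook forcing (see \cite{Jech}): the
product lemma, Easton's lemma, and finite support ccc iterations,
including the usual one for Martin's Axiom.

\section{Prescribing the spectrum}

The following is the main theorem of Dow and Shelah
\cite[Theorem 2.1]{DS1}, with their hypothesis on Souslin trees removed.
We keep their plan, which comes from Brendle and Shelah \cite{BrSh}: a
ccc poset copies trees into $\mathcal P(\N)$ mod finite, and branches
through the trees are added without adding reals.

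\begin{theorem}\label{main}
Assume GCH. Let $\Lambda$ be a set of regular uncountable cardinals and
let $S=\{\lambda^+:\lambda\in\Lambda\}$. In some cofinality-preserving
forcing extension, $S\subset\mathfrak c$ and:
\begin{enumerate}
\item there is a tie-set $K$ of $\mathfrak b\delta$-type
$(\mathfrak c,\mathfrak c)$;
\item for each $\kappa\in S$ there is a tie-set $K_\kappa$ of
$\mathfrak b\delta$-type $(\kappa,\kappa)$ which meets $K$ in exactly
one point $z_\kappa$, and $z_\kappa$ is a tie-point of $K_\kappa$;
\item if $\mu\le\nu<\mathfrak c$ and some tie-set has
$\mathfrak b\delta$-type $(\mu,\nu)$, then $\mu=\nu\in S$.
\end{enumerate}
\end{theorem}

(In \cite{DS1} the last clause is printed with $\Lambda$ in place of
$S$. That conflicts with (2), and their Corollary 2.6 shows that $S$ is
meant.)

The proof differs from the original in three ways. First, the trees
are simply the trees $2^{<\kappa}$, as in \cite{BrSh}. Second, the
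unwanted types are excluded all at once. If
$(\mu,\nu)\ne(\kappa,\kappa)$, then one side of the tie-set can be
computed without the branch through $2^{<\kappa}$, and one side
determines the other. Third, the countable chain condition, which
\cite{DS1} names as the main difficulty, is proved without a normal
form for the conditions of the iteration and without amalgamating them.
Instead, each maximal antichain of an iterand is sealed at an earlier
stage.

We begin with the branches. The first three lemmas produce a model $M$
which contains every set of ordinals that depends on no single branch.
If $\Lambda$ is finite, then $M$ is the ground model and standard facts
about finite products can replace these lemmas. Remark \ref{gap}
explains why more is needed in general.

\begin{lemma}\label{regressive}
After a forcing that preserves cofinalities and GCH, there is a 1-to-1
function $r$ on $\Lambda$ with $r(\lambda)<\lambda$ for all $\lambda$.
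\end{lemma}

\begin{proof}
If $\Lambda$ consists of successor cardinals, take predecessors. In
general, we first arrange that each limit ordinal $\beta\le\sup\Lambda$
has a club disjoint from $\Lambda$. This is automatic unless $\beta$ is
Mahlo. Force with the Easton product, over the Mahlo
$\beta\le\sup\Lambda$, of the posets of closed bounded subsets of
$\beta$ disjoint from $\Lambda$, ordered by end-extension. For regular
$\sigma$, the product of the factors with $\beta\le\sigma$ has size at
most $\sigma$. In the product of the other factors, the conditions
whose nonempty coordinates all reach above $\sigma$ form a dense set.
This set is ${<}\sigma^+$-closed, since the new suprema are singular.
Easton's lemma now gives preservation of cofinalities and GCH.

By induction on $\beta\le\sup\Lambda$ we find, for each $\alpha<\beta$,
a 1-to-1 regressive function on $\Lambda\cap(\alpha,\beta]$ with values
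at least $\alpha$. Successor steps are trivial. At a limit $\beta$, take
a club disjoint from $\Lambda$ with minimum $\alpha+1$. Combine the
functions for the intervals between its consecutive points, and send
$\beta$ to $\alpha$ if $\beta\in\Lambda$.
\end{proof}

Call the resulting model $V$.

\begin{definition}
For $\kappa\in S$ let $T_\kappa$ be the tree $2^{<\kappa}$ of $V$, and
let $\Pi$ be the product of the $T_\kappa$ with full support. Let
$H\subset\Pi$ be generic, with branches $\rho_\kappa\in2^\kappa$. Put
\[
g=\{p\in\Pi: p(\kappa)\subset\rho_\kappa
\text{ for all but finitely many }\kappa\}
\]
and
\[
W=V[H],\qquad W_\kappa=V[H\rest(S\setminus\{\kappa\})],\qquad M=V[g].
\]
\end{definition}

Since $g\subset\Pi\in V$, the model $M$ satisfies ZFC. For each
$\kappa$ we have $g\in W_\kappa$, so $M\subset W_\kappa$, and
$\rho_\kappa$ is $T_\kappa$-generic over $W_\kappa$. As $\Pi$ is
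${<}\omega_2$-closed, all these models have the same
$\omega_1$-sequences of ordinals. The next proof is a fusion of a
familiar kind.

\begin{lemma}\label{cover}
The poset $\Pi$ preserves cofinalities. Each set of ordinals in $W$ is
contained in a set in $V$ of the same size, and each member of
$\prod_{\kappa\in S}\kappa$ in $W$ is pointwise below one in $V$.
\end{lemma}

\begin{proof}
In $V$, put $\sigma_i=|\omega+i|^+$ for each ordinal $i$. We claim that
for each sequence of ordinals $\varphi\in W$ there is $\Phi\in V$ with
$\varphi(i)\in\Phi(i)$ and $|\Phi(i)|\le\sigma_i$ for all $i$.

Fix a name $\dot\varphi$ for a sequence of length $\alpha$. By GCH, the
product $\Pi_i$ of the $T_\kappa$ with $\kappa\le\sigma_i$ has size at
most $\sigma_i$. Below any given condition, build a descending sequence
with one step for each pair $(i,s)$, where $i<\alpha$ and $s\in\Pi_i$.
At that step, if possible, extend only the coordinates above $\sigma_i$
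so that together with $s$ they decide $\dot\varphi(i)$, and put the
value into $\Phi(i)$. The coordinate $\lambda^+$ changes only when
$i<\lambda$, hence at most $\lambda$ times. We may therefore take unions
at limit steps and at the end. If an extension of the final condition
decides $\dot\varphi(i)$, and $s$ is its restriction to $\Pi_i$, then
step $(i,s)$ recorded the same value. This proves the claim.

If $\alpha$ is an uncountable cardinal of $V$, then
$\bigcup_i\Phi(i)$ covers the range of $\varphi$ and has size at most
$\alpha$. Together with countable closure, this gives preservation of
cofinalities and covering. Given $u\in\prod_{\kappa\in S}\kappa$, apply
the claim to a sequence with $\varphi(r(\lambda))=u(\lambda^+)$. As
$|\Phi(r(\lambda))|\le\lambda$, we get
$u(\lambda^+)\le\sup(\Phi(r(\lambda))\cap\lambda^+)<\lambda^+$.
\end{proof}

\begin{lemma}\label{intersection}
If a set of ordinals $X\in W$ belongs to every $W_\kappa$, then
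$X\in M$.
\end{lemma}

\begin{proof}
Fix a name $\dot X$. Call a condition \emph{$\kappa$-good} if it forces
$\dot X$ to equal some name that does not involve the coordinate
$\kappa$. For each $\kappa$ choose a $\kappa$-good $q_\kappa\in H$. The
lengths of the nodes $q_\kappa(\kappa)$ are bounded by a member of
$\prod_{\kappa\in S}\kappa$ in $V$. Since supports are full, genericity
gives $p_0\in H$ with $q_\kappa(\kappa)\subset p_0(\kappa)$ for all
$\kappa$. Take $p\le p_0$ in $H$ forcing that, for every $\kappa$, the
generic filter contains a $\kappa$-good $q$ with
$q(\kappa)\subset p_0(\kappa)$. If two generic filters contain $p$ and
their branches differ only at $\kappa$, then they share such a $q$, and
so give $\dot X$ the same value.

Now let $q\le p$ be in $g$. For the finitely many $\kappa$ with
$q(\kappa)\not\subset\rho_\kappa$, one at a time, overwrite the
beginning of $\rho_\kappa$ by $q(\kappa)$. Each change is induced by an
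automorphism of $\Pi$ in $V$. We thus pass from $H$, through generic
filters containing $p$, to one containing $q$, and the value of $\dot X$
never changes. As $H\subset g$, it follows that
\[
X=\{\alpha:(\exists q\in g)\ q\le p\text{ and }
q\Vdash\alpha\in\dot X\}\in M.\qedhere
\]
\end{proof}

Fix a regular $\theta>|\Pi|+\omega_1$. Counting names shows that
$2^{<\theta}=\theta$ in $W$, and hence in $M$.

\begin{corollary}\label{omit}
Suppose that, in $M$, the poset $P$ is ccc and forces
$\mathfrak p=\mathfrak c=\theta$. Let $G$ be $P$-generic over $W$. Then
$W[G]$ has the same cofinalities as $V$, has the same subsets of $\N$ as
$M[G]$, and satisfies clause \textup{(3)} of Theorem \ref{main}.
\end{corollary}

\begin{proof}
Since $M$ and $W$ have the same $\omega_1$-sequences of ordinals, $P$
is ccc in $W$, and the two models have the same set $\mathcal N$ of nice
$P$-names for subsets of $\N$. The first two assertions follow.

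Suppose that $p\in G$ forces $\dot A,\dot B$ to witness a type
$(\mu,\nu)$ that violates (3), with chains named by
$\dot a_i,\dot b_j\in\mathcal N$ as in Proposition \ref{chains}. Let
$\mathcal A$ and $\mathcal B$ be the sets of names in $\mathcal N$ that
$p$ forces into $\mathcal I_{\dot A}$ and $\mathcal I_{\dot B}$
respectively. For $\mathcal C\subset\mathcal N$ put
\[
\mathcal C^\perp=\{\dot y\in\mathcal N:
(\forall\dot c\in\mathcal C)\ p\Vdash|\dot y\cap\dot c|<\omega\}.
\]
The relation $p\Vdash|\dot y\cap\dot c|<\omega$ is absolute between our
models. We have $\mathcal A=\mathcal B^\perp$ and
$\mathcal B=\{\dot a_i:i\in C\}^\perp$ for every cofinal
$C\subset\mu$, and similarly with the sides exchanged.

Fix $\kappa\in S$. One of $\mu,\nu$ differs from $\kappa$; by symmetry
say $\mu$. Take a $T_\kappa$-name in $W_\kappa$ for the sequence
$(\dot a_i)_{i<\mu}$. Each term is decided by an initial segment of
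$\rho_\kappa$. Since $\mu$ and $\kappa$ are distinct regular cardinals,
one initial segment decides cofinally many terms. So $W_\kappa$ contains
a cofinal subsequence, hence $\mathcal B$, hence $\mathcal A$.

Enumerate $\mathcal N$ in $M$. Lemma \ref{intersection} shows that
$\mathcal A,\mathcal B\in M$. Lemma \ref{cover} then gives a set
$\mathcal C\subset\mathcal A\cup\mathcal B$ in $M$, of size less than
$\theta$, containing every $\dot a_i$ and $\dot b_j$. The sets named in
$\mathcal C$ form a family in $M[G]$, and no finite union of them is
cofinite. As $\mathfrak p=\theta$ there, some infinite set is almost
disjoint from all of them. This contradicts Proposition \ref{chains}.
\end{proof}

It remains to construct $P$ in $M$. Divide $\N$ into consecutive
intervals $I_n$ of size $2n+2$, called \emph{blocks}. Let $T$ be the
tree formed by placing disjoint copies of the $T_\kappa$ above a common
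root. The first step is a variant of the poset $Q_0$ of \cite{DS1}.

\begin{lemma}\label{tree}
A ccc poset of size less than $\theta$ adds partitions $(a_t,x_t,b_t)$,
$t\in T$, of $\N$ into unions of blocks, such that each $x_t$ is
infinite and:
\begin{enumerate}
\item if $t\le s$, then $a_t\subset^*a_s$ and $b_t\subset^*b_s$, and so
$x_s\subset^*x_t$;
\item if $s$ and $t$ are incomparable, then $x_s\cap x_t$ is finite;
\item $x_{t^\frown0}\subset^*a_{t^\frown1}$ and
$x_{t^\frown1}\subset^*b_{t^\frown0}$ for $t\in T_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi(s,t)$ be $0$ if $s\ge t$, be $-1$ if $s$ branches off to the
left of $t$ within some $T_\kappa$, and be $1$ otherwise. A condition is
a triple $(n,E,e)$ with $n\in\omega$, $E\subset T$ finite, and
$e:n\times E\to\{-1,0,1\}$. An extension $(n',E',e')$ increases each
coordinate, subject to the requirement that for each $k\in[n,n')$ there
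is $s\in T$ with $e'(k,t)=\pi(s,t)$ for all $t\in E$. Conditions with
the same $n$ that agree on their common domain are compatible, so the
$\Delta$-system lemma gives the ccc. If $e$ is the generic function, put
$I_k$ into $a_t$, $x_t$ or $b_t$ according as $e(k,t)$ is $-1$, $0$ or
$1$. Each $x_t$ is infinite by density. Clauses (1)--(3) hold because
the partitions of $T$ given by the functions $\pi(\cdot,t)$ satisfy them
exactly.
\end{proof}

Let $M_0$ be the extension of $M$ by this poset. Over it we add a tower
of involutions. They preserve the blocks, like those of
Veli\v ckovi\'c \cite{Vel}, and so they preserve every $x_t$
automatically.

\begin{definition}
A \emph{matching} is a family $f$ of disjoint two-element sets, each
contained in a block. Let $\min(f)$ and $\max(f)$ be the sets of smaller
and of larger elements of its pairs, and let $\fix(f)$ be the set of
unmatched integers. Write $f_{<n}$ for the part of $f$ in the first $n$
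blocks, and $f_{\ge n}$ for the rest.

A set $Y\subset\N$ is \emph{large} if the numbers $|Y\cap I_n|$ are
unbounded. It is \emph{$T$-large} if $Y\cap x_t$ is large for all
$t\in T$.
\end{definition}

A set is \emph{positive} for a filter if it meets every member, and
\emph{null} otherwise. Removing a non-large set from a large set leaves
it large. Hence a filter that is maximal among the filters of $T$-large
sets contains the complement of every non-large set, and its positive
sets are large.

\begin{definition}\label{iteration}
Over $M_0$ we define a finite support iteration
$(P_\gamma)_{\gamma\le\theta}$, with extensions $M_\gamma$. It adds a
$\subset^*$-increasing sequence of matchings $f_\gamma$, $\gamma<\theta$,
with each $\fix(f_\gamma)$ $T$-large.

In $M_\gamma$, choose a maximal filter $\mathcal F_\gamma$ of $T$-large
sets containing $\fix(f_\xi)$ for all $\xi<\gamma$. Let $R_\gamma$ be
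the set of matchings that are finite or almost contained in some $f_\xi$
with $\xi<\gamma$, ordered by reverse inclusion. Let $Q_\gamma$ be the
set $\omega\times R_\gamma\times\mathcal F_\gamma$, where
$(n',h',Z')\le(n,h,Z)$ means that
\begin{enumerate}
\item $n'\ge n$, $h'\supset h$, $Z'\subset Z$ and $h'_{<n}=h_{<n}$;
\item $\fix(h')\cap I_k\subset Z$ whenever $n\le k<n'$.
\end{enumerate}
At stage $\gamma$ force with $Q_\gamma$, and let $f_\gamma$ be the union
of the matchings in the generic filter. Then force with the ccc poset of
size less than $\theta$ supplied by the usual bookkeeping for Martin's
Axiom.
\end{definition}

Posets like $R_\gamma$ go back to Shelah and Stepr\=ans \cite{ShSt}; see
also \cite[Section 1]{DS2}. The next lemma, with $Y=x_t$ in (3), shows
that the recursion can be continued.

\begin{lemma}\label{generic}
For each $\gamma<\theta$:
\begin{enumerate}
\item $f_\xi\subset^*f_\gamma$ for all $\xi<\gamma$;
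\item $\fix(f_\gamma)\subset^*Z$ for all $Z\in\mathcal F_\gamma$;
\item if $Y\in M_\gamma$ is $\mathcal F_\gamma$-positive, then
$Y\cap\fix(f_\gamma)$ is large and $Y$ contains infinitely many pairs of
$f_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(n,h,Z)$ be a condition. For (1), choose $\eta\in[\xi,\gamma)$ and
$m\ge n$ with $h_{\ge m}\subset f_\eta$, and replace $h$ by
$h\cup(f_\eta)_{\ge m}$.

For (3), note that $\fix(h)\in\mathcal F_\gamma$, so
$Y\cap Z\cap\fix(h)$ is large. Given $m$, choose $k\ge n+m$ such that
this set has at least $2m+2$ points in $I_k$. Match two of them, leave
$2m$ others unmatched, and pair off within their blocks all remaining
unmatched points of $I_n,\dots,I_k$. This is possible because blocks
have even size. The resulting $h'$ gives an extension $(k+1,h',Z)$, and
(3) follows by density. In particular the first coordinates in the
generic filter are unbounded, so (2) follows from the definition of the
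order.
\end{proof}

That generically built gaps can be filled by ccc forcing is an idea of
Laver \cite{Laver}. We prove the version we need by sealing antichains,
as in Jensen's construction of a Souslin tree.

\begin{lemma}\label{ccc}
The poset $P_\theta$ is ccc.
\end{lemma}

\begin{proof}
Assume inductively that $P_\gamma$ is ccc. Two members of $R_\gamma$ are
compatible exactly when their union is a matching. If $h,h'$ are
compatible and $h_{<n}=h'_{<n}$, then $(n,h\cup h',Z\cap Z')$ extends
both $(n,h,Z)$ and $(n,h',Z')$. So it suffices to show that $R_\gamma$
is ccc in $M_\gamma$. The poset $R_0$ is countable. For $\gamma>0$, the
matchings almost equal to some $f_\eta$, with $\eta$ in a given cofinal
subset of $\gamma$, are dense in $R_\gamma$. This settles the case
$\cf(\gamma)\le\omega$.

Let $\cf(\gamma)>\omega$, and let $\dot{\mathcal A}$ name a maximal
antichain $\mathcal A$ of $R_\gamma$. In $M_0$ take a countable
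$N\prec H(\chi)$, with $\chi$ large, containing $\gamma$, the iteration
and $\dot{\mathcal A}$. Put $\beta=\sup(N\cap\gamma)<\gamma$ and
$\mathcal A_0=\mathcal A\cap N[G_\gamma]$, where $G_\gamma$ is the
generic filter on $P_\gamma$. The members of $\mathcal A_0$ are the
values of those nice names in $N$ that are forced to lie in
$\dot{\mathcal A}$. These names are countable, hence subsets of $N$,
hence $P_\beta$-names. Thus $\mathcal A_0\in M_\beta$. By the ccc,
$N[G_\gamma]$ is elementary in $H(\chi)[G_\gamma]$ and has the same
ordinals as $N$. So $R_\gamma\cap N[G_\gamma]$ is a dense subset of
$R_\beta$, and $\mathcal A_0$ is a maximal antichain of $R_\beta$.

Say that $(n,h,Z)\in Q_\beta$ \emph{seals} if, for each perfect matching
$\tau$ of the first $n$ blocks, $\tau\cup h_{\ge n}$ contains a member of
$\mathcal A_0$. Such conditions are dense. Indeed, treat the finitely
many $\tau$ in turn: choose $u\in\mathcal A_0$ compatible with
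$\tau\cup h_{\ge n}$, and add $u_{\ge n}$ to $h$. Since $\tau$ is
perfect, it already contains $u_{<n}$.

Now take any $v\in R_\gamma$, and extend it so that
$f_\beta\subset^*v$. The generic filter on $Q_\beta$ contains a sealing
condition $(n,h,Z)$ with $n$ so large that $(f_\beta)_{\ge n}\subset v$.
Extend $v_{<n}$ to a perfect matching $\tau$ of the first $n$ blocks.
The matching $\tau\cup v$ contains $\tau\cup h_{\ge n}$, and therefore a
member of $\mathcal A_0$. So the countable set $\mathcal A_0$ is a
maximal antichain of $R_\gamma$, and $\mathcal A=\mathcal A_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P\in M$ be the poset of Lemma \ref{tree} followed by $P_\theta$. In
$M$ it is ccc, has size $\theta$, and forces Martin's Axiom and
$\mathfrak c=\theta$. Let $G$ be $P$-generic over $W$. Our model is
$W[G]$. By Corollary \ref{omit}, it has the right cofinalities and
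satisfies (3) and $\mathfrak c=\theta$, and each of its subsets of $\N$
lies in some $M_\gamma$ with $\gamma<\theta$. By the product lemma, each
$\rho_\kappa$ is generic over $W_\kappa[G]$, and hence over $M[G]$.

Let $\mathcal F\in M[G]$ be the filter of sets that almost contain some
$\fix(f_\gamma)$. Its members are $T$-large, and it includes every
$\mathcal F_\gamma$. It is a maximal filter of $T$-large sets, since a
set in $M_\gamma$ that could be added to $\mathcal F$ could be added to
$\mathcal F_\gamma$. Lemma \ref{generic}(3) gives:
\begin{equation}\label{split}
\begin{gathered}
\text{if $Y\in M_\gamma$ is $\mathcal F$-positive, then}\\
\text{$Y\cap\min(f_\gamma)$ and $Y\cap\max(f_\gamma)$ are infinite.}
\end{gathered}
\end{equation}
By Proposition \ref{build}, $K=\bigcap_\gamma\fix(f_\gamma)^*$ is a
tie-set of $\mathfrak b\delta$-type $(\mathfrak c,\mathfrak c)$, with
sides $A=K\cup\bigcup_\gamma\min(f_\gamma)^*$ and
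$B=K\cup\bigcup_\gamma\max(f_\gamma)^*$. This is (1).

Fix $\kappa\in S$ and let $K_\kappa=\bigcap_{t\subset\rho_\kappa}x_t^*$.
Suppose that $Y\cap x_t$ is infinite for all $t\subset\rho_\kappa$. By
genericity there is $t\subset\rho_\kappa$ such that $Y\cap x_s$ is
infinite for all $s\ge t$. The branch takes both values beyond $t$, so
by Lemma \ref{tree}(3) the sets $Y\cap a_s$ and $Y\cap b_s$ are infinite
for some $s\subset\rho_\kappa$. By Proposition \ref{build}, $K_\kappa$
is a tie-set of $\mathfrak b\delta$-type $(\kappa,\kappa)$.

Each $x_t$ is $\mathcal F$-positive, so $K\cap K_\kappa$ is nonempty by
compactness. Given $Y\subset\N$, we claim that the nodes $s$ for which
$x_s\cap Y$ or $x_s\setminus Y$ is $\mathcal F$-null are dense in
$T_\kappa$. Suppose that $x_s\cap Y$ is positive for all $s\ge t$. By
Lemma \ref{tree}(1) and (2), the set $Y'=Y\cup(\N\setminus x_t)$ has
positive intersection with $x_s$ for every $s\in T$. Thus $Y'\cap Z$ is
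$T$-large for all $Z\in\mathcal F$. By maximality $Y'\in\mathcal F$,
that is, $x_t\setminus Y$ is null. This proves the claim. The branch
$\rho_\kappa$ meets this dense set, so $K\cap K_\kappa$ is contained in
$Y^*$ or is disjoint from it. As $Y$ was arbitrary, $K\cap K_\kappa$ is
a single point $z_\kappa$.

Finally, let $Y\in z_\kappa$ and choose $\gamma<\theta$ with
$Y\in M_\gamma$. For each $t\subset\rho_\kappa$, the set $Y\cap x_t$
lies in $M_\gamma$, and it is positive because it belongs to
$z_\kappa\supset\mathcal F$. By \eqref{split} and compactness,
$Y^*\cap K_\kappa$ meets both $\min(f_\gamma)^*$ and
$\max(f_\gamma)^*$. So $z_\kappa$ is a tie-point of $K_\kappa$, with
sides $A\cap K_\kappa$ and $B\cap K_\kappa$. This completes (2).
\end{proof}

\begin{remark}\label{gap}
In \cite{DS1} the ccc poset $P$ is chosen in $V$, and $G$ is generic for
its product with the Souslin trees. The unwanted types are excluded by
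means of their Lemma 2.5(3). It implies that, for singular $\nu$, every
family of $\nu^+$ reals in $V[G]$ has a subfamily of size $\nu^+$ in
$V[G\cap P]$. This fails when $\Lambda=\{\lambda_n:n\in\omega\}$
increases to $\nu$. By GCH, take a sequence $(u_\alpha)_{\alpha<\nu^+}$
that is increasing and cofinal mod finite in $\prod_n\lambda_n^+$. Let
$p_\alpha(n)$ be the node of the $n$-th generic branch on level
$u_\alpha(n)$. Each $p_\alpha$ is in $V$ by countable closure, and in
$V[G\cap P]$ the $\nu^+$ such sequences from $V$ can be coded by reals.
Any $\nu^+$ of the $u_\alpha$ are unbounded in some coordinate, so the
codes of the corresponding $p_\alpha$ determine a generic branch. (For a
related phenomenon see Shelah \cite{Sh}.) This is why we choose $P$ in
$M$.
\end{remark}

\section{Involutions}

To make the tie-points symmetric, Dow and Shelah use a second iteration
with its own proof of the chain condition \cite[Section 3]{DS1}. In our
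model they are symmetric already. Regard a matching as the involution of
$\N$ that exchanges the two points of each pair.

\begin{theorem}\label{symmetric}
In the model constructed for Theorem \ref{main}, the $f_\gamma$ induce
an involution $F$ of $\Nstar\setminus K$. For each $\kappa\in S$, the
restriction of $F$ to $K_\kappa\setminus\{z_\kappa\}$ extends to an
involution of $K_\kappa$ which fixes only $z_\kappa$ and exchanges
$A\cap K_\kappa$ with $B\cap K_\kappa$.
\end{theorem}

\begin{proof}
Each $f_\gamma$ induces an involution of the clopen set
$\Nstar\setminus\fix(f_\gamma)^*$ which exchanges $\min(f_\gamma)^*$ and
$\max(f_\gamma)^*$. These maps extend one another; let $F$ be their
union. Each $x_t$ is a union of blocks, so $F$ maps
$K_\kappa\setminus\{z_\kappa\}$ onto itself. Extend this restriction by
fixing $z_\kappa$. The sets $\fix(f_\gamma)^*\cap K_\kappa$ are
invariant and form a neighborhood base at $z_\kappa$ in $K_\kappa$, so
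the extension is continuous.
\end{proof}

\begin{remark}
Theorems \ref{main} and \ref{symmetric} give \cite[Theorem 3.1]{DS1}. If
every $A_\gamma$ is the set of left endpoints of the blocks, then
$\{(A_\gamma,f_\gamma):\gamma<\theta\}$ is a full tower of
$T$-involutions in the sense of that paper. To have its Souslin trees
among the summands of $T$, place them above the root as well; no proof
changes. Moreover $M[G]$ satisfies all of Martin's Axiom, while the
corresponding model in \cite{DS1} is built to satisfy it only for
$\sigma$-linked posets.
\end{remark}

\section{Questions}

The form of $S$ is used only in the construction of $M$ and $W$. We do
not know the answers to the following.

\begin{question}
Does Theorem \ref{main} hold for every set $S$ of regular uncountable
cardinals?
\end{question}

\begin{question}
Can the extension in Theorem \ref{main} always be obtained by ccc
forcing?
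\end{question}

\end{document}
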